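\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbS{\mathbb{S}}
\def\AAA{\mathfrak{A}}
\def\SSS{\mathbf{SSS}}
\def\ZZ{\mathbf{Z}}
\def\YY{\mathbf{Y}}
\def\Cone{\mathbf{Cone}}
\def\PP{\widetilde{\mathbf{P}}}
\def\R{\mathcal{R}}
\def\B{\mathcal{B}}
\def\cc{\mathrm{c}}
\def\br{\mathsf{c}}
\def\TT{\mathsf{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\End}{End}

\title{$C^\ast$-categorical prefactorization algebras\\ for topological order without Haag duality}
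\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini, Carmona, Naaijkens and Schenkel showed that the superselection sectors of a Haag dual representation of a quantum system on $\bbZ^n$ form a locally constant prefactorization algebra of monoidal $C^\ast$-categories over cones. This paper removes the duality hypothesis for $n\geq2$. Such a prefactorization algebra is constructed for every reference representation, using cocycles of charge transporters on the universal cover of the poset of cones. It is isomorphic to the known one under Haag duality and recovers the sectors under approximate Haag duality. For spin systems, its braided category is invariant under quasi-local automorphisms. A change of category is necessary, since there is a pure state whose sectors admit no tensor product at all. For $n=2$ and under approximate Haag duality, the holonomy around the circle of directions is identified with the identity functor endowed with the double braiding. A Haag dual pure state is constructed for which this holonomy is non-trivial, contrary to an expectation in the original work.
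\end{abstract}

\tableofcontents

\section{Introduction and summary}
The anyons of a lattice quantum system can be extracted from a single representation $\pi_0$ of its observables, usually the one defined by a ground state. Following \cite{DHR,BF}, one considers the representations which are unitarily equivalent to $\pi_0$ outside each cone. These are the \emph{superselection sectors}, and the goal is to endow their category $\SSS$ with fusion and braiding. This was achieved for the toric code in \cite{Naa11} and for large classes of models in \cite{Ogata,BBC}.

The geometry behind these structures was explained by Benini, Carmona, Naaijkens and Schenkel. They proved that, if $\pi_0$ satisfies Haag duality for cones in $\bbZ^n$, then the categories $\SSS(U)$ of sectors localized in a cone $U$ form a locally constant prefactorization algebra with values in strict monoidal $C^\ast$-categories \cite[Theorem 3.21 and Corollary 4.3]{BCNS}. From it they derived a prefactorization algebra on the cylinder $\bbR\times\bbS^{n-1}$, an $\mathbb{E}_n$-monoidal category and, for $n=2$, a braided self-equivalence which we call the \emph{holonomy}. A Lorentzian version appeared in \cite{BCS}.

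These general constructions all assume some form of duality. Ogata \cite{Ogata} obtained a braided category from approximate Haag duality and proved that it is an invariant of gapped phases. That condition was recently shown to be equivalent to Haag duality up to an arbitrarily small widening of cones \cite{AHD}. It is a real restriction: Wallick and Wilming \cite{WW} found gapped phases throughout which it fails. It is therefore natural to ask what remains of the theorem of \cite{BCNS} for an \emph{arbitrary} $\pi_0$.

The main result of this paper is that the prefactorization algebra exists for every $\pi_0$, provided that the charge transporters of a sector are kept as part of the data. We require the transporters to lie in the cone von Neumann algebras, which is automatic under Haag duality, and we allow them to depend on how often one has wound around the origin. The resulting objects are cocycles on the universal cover of the poset of cones. The use of cocycles goes back to the net cohomology of Roberts \cite{Roberts}, see also \cite{Ruzzi,BR}, and our formulas for the tensor product and braiding are the standard ones of that theory. The new point is that on a lattice they make sense without any duality. The reason is that cone algebras are generated by single sites and that a charge can be transported around any finite set of sites.

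Let us describe the results in more detail. Section \ref{sec:prelim} collects geometric preliminaries and some facts about the toric code. In Section \ref{sec:PFA} we construct a braided $C^\ast$-category $\ZZ$ of cocycles and a locally constant prefactorization algebra $U\mapsto\ZZ(U)$, with no hypothesis on $\pi_0$, see Theorem \ref{theo:main}. Theorem \ref{theo:comparison} shows that it is isomorphic to the one of \cite{BCNS} under Haag duality, and that $\ZZ\simeq\SSS$ under approximate Haag duality in every dimension $n\geq2$. Theorem \ref{theo:phase} shows that, for spin systems, $\ZZ$ is invariant under a class of automorphisms which contains those of \cite{Ogata}. Hence every ground state in two dimensions has a braided category of charges which depends only on its phase. For the phases of \cite{WW}, it is the sector category of the underlying vacuum.

In Section \ref{sec:nogo} we show that the duality hypothesis cannot simply be dropped from the statement in \cite{BCNS}. Theorem \ref{theo:nogo} gives an irreducible $\pi_0$ for which there is no $\ast$-functor $\SSS\otimes\SSS\to\SSS$ whatsoever.

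In Section \ref{sec:holonomy} we study the holonomy for $n=2$. It was found to be trivial for the toric code in \cite[Example 4.15]{BCNS}, where the authors expect this to be a general feature of traditional sectors. Under approximate Haag duality, Theorem \ref{theo:holonomy} confirms this for the underlying functor, but shows that the holonomy is trivial as a monoidal functor if and only if $\SSS$ admits a twist. Theorem \ref{theo:notwist} gives a Haag dual pure state of qubits for which there is no twist. Without duality the holonomy can even move isomorphism classes of objects, see Example \ref{ex:defect}.

We treat cones in $\bbZ^n$ for $n\geq2$, and not the abstract families of regions which are also allowed in \cite{BCNS}. The states in Theorems \ref{theo:nogo} and \ref{theo:notwist} are not claimed to be gapped ground states of short-range Hamiltonians.

\section{Preliminaries}\label{sec:prelim}

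\subsection{Lattice systems and superselection sectors}
Let $n\geq2$ and let $\{\AAA(s)\}_{s\in\bbZ^n}$ be a family of unital $C^\ast$-algebras. A \emph{representation} is a family of mutually commuting unital $\ast$-homomorphisms $\pi_s:\AAA(s)\to B(K)$. We fix an arbitrary representation $\pi_0$ on a Hilbert space $H\neq0$. For $W\subseteq\bbZ^n$, let $\R(W)$ be the von Neumann algebra generated by all $\pi_{0,s}(\AAA(s))$ with $s\in W$. We speak of a \emph{spin system} if all $\AAA(s)$ are matrix algebras. In this case $\AAA$ denotes the quasi-local $C^\ast$-algebra and $\AAA(W)$ the subalgebra of a region.

A \emph{cone} is a set $U=C(p,t,\alpha)\cap\bbZ^n$, where $p\in\bbR^n$, $t\in\bbS^{n-1}$, $0<\alpha<\pi$ and
\[
C(p,t,\alpha)=\{x\in\bbR^n\setminus\{p\}:\mathrm{angle}(x-p,t)<\alpha\}\,.
\]
Cones form a poset $\Cone(\bbZ^n)$. We write $U\Subset V$ if $U=C(p,t,\alpha)\cap\bbZ^n$ and $C(p,t,\alpha+\varepsilon)\cap\bbZ^n\subseteq V$ for some $p,t,\alpha$ and some $\varepsilon>0$.

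A unitary $u:K\to H$ \emph{localizes} $\pi$ in $U$ if $\Ad u\circ\pi_s=\pi_{0,s}$ for all $s\in U^\cc$. A \emph{sector} is a representation which can be localized in every cone. Sectors and their intertwiners form a $C^\ast$-category $\SSS$. The sectors on $H$ which are localized in $U$ by $u=1$ form an equivalent full subcategory $\SSS(U)$.

\begin{defi}\label{def:HD}
The representation $\pi_0$ satisfies \emph{Haag duality} if $\R(U^\cc)'=\R(U)$ for all cones $U$. It satisfies \emph{approximate Haag duality} if $\R(U^\cc)'\subseteq\R(V)$ whenever $U\Subset V$.
\end{defi}

For irreducible representations of spin systems on $\bbZ^2$, the second condition is equivalent to the one of Ogata, by \cite[Theorem 2.5]{AHD}.

A \emph{prefactorization algebra} over $\Cone(\bbZ^n)$ with values in strict monoidal $C^\ast$-categories assigns such a category $\mathbf F(U)$ to each cone. To mutually disjoint cones $U_1,\dots,U_m\subseteq V$, with $m\geq0$, it assigns a strict monoidal $\ast$-functor $\bigotimes_i\mathbf F(U_i)\to\mathbf F(V)$. These functors have to be compatible with identities, composition and permutations. It suffices to define them on algebraic tensor products \cite[Remark 2.22]{BCNS}. The prefactorization algebra is \emph{locally constant} if the functors with $m=1$ are unitary equivalences.

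\subsection{The universal cover of the poset of cones}
By a \emph{cap} we mean an open ball in $\bbS^{n-1}$ of angular radius less than $\pi$. To $U=C(p,t,\alpha)\cap\bbZ^n$ we assign the cap $\dir U$ with center $t$ and radius $\alpha$. It is the interior of the set of asymptotic directions of $U$, so it depends only on $U$ and is monotone in $U$. We use two elementary facts.
\begin{itemize}
\item[(G1)] Let $\theta\in\bbS^{n-1}$. For $\beta$ small and $r$ large, the cone $C(r\theta,\theta,\beta)\cap\bbZ^n$ lies in any finitely many given cones $U$ with $\theta\in\dir U$, avoids any finitely many given cones $W$ with $\theta\notin\overline{\dir W}$, and avoids any given finite set. In particular, disjoint cones have disjoint caps.
\item[(G2)] If $\overline{\dir U}\subseteq\dir V$, then $U\setminus V$ is finite. If a cap $O$ contains $\overline{\dir U_1},\dots,\overline{\dir U_m}$ and $F$ is finite, then there is a cone $V\supseteq F\cup\bigcup_iU_i$ with $\overline{\dir V}\subseteq O$. (Shrink $O$ slightly and move the apex backwards along the axis.)
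\end{itemize}

Let $X$ be the universal cover of $\bbS^{n-1}$, so $X=\bbR$ for $n=2$ and $X=\bbS^{n-1}$ otherwise. A \emph{lifted cap} is a connected component of the preimage of a cap in $X$. Let $\PP$ be the set of pairs $a=(U_a,O_a)$, where $U_a$ is a cone and $O_a$ is a lifted cap over $\dir U_a$. We order $\PP$ by inclusion of both entries and abbreviate $\R(a):=\R(U_a)$. Each subcone of $U_a$ has a unique lift $d\leq a$. For $n=2$, we write $a\pm1$ for the shift of $a$ by $\pm2\pi$.

\begin{lem}\label{lem:nerve}
Let $Y$ be a connected manifold and let $a\mapsto O_a$ be a monotone map from a poset $Q$ to non-empty open subsets of $Y$. Suppose that each $Q_y=\{a:y\in O_a\}$ is non-empty and downward directed. Then $Q$ is connected.

Suppose further that $Y$ is simply connected and that all $O_a$ are connected. Then every family $(z_{ba})_{a\leq b}$ in a group which satisfies $z_{b'b}z_{ba}=z_{b'a}$ has the form $z_{ba}=u_bu_a^{-1}$.
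\end{lem}
\begin{proof}
Each $Q_y$ lies in one component of $Q$. This component depends locally constantly on $y$, and every $a$ lies in some $Q_y$. Hence $Q$ is connected.

For $y\in O_a\cap O_b$ put $g_{ba}(y)=z_{bd}z_{ad}^{-1}$, with $d\in Q_y$ below $a$ and $b$. By directedness this does not depend on $d$, and it defines a locally constant \v{C}ech cocycle. The associated covering space of $Y$ is trivial, so $g_{ba}=u_bu_a^{-1}$ for locally constant functions $u_a$ on $O_a$. These are constant because $O_a$ is connected.
\end{proof}

For $b\in\PP$, let $D(b)$ be the poset of pairs $(a_1,a_2)$ with $a_i\leq b$ and $U_{a_1}\cap U_{a_2}=\varnothing$. For $n=2$ we require in addition that $O_{a_1}$ lies to the left of $O_{a_2}$ in $\bbR$.

\begin{cor}\label{cor:connected}
The second conclusion of Lemma \ref{lem:nerve} holds for $Q=\PP$, and the following posets are connected:
\begin{itemize}
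\item[(1)] $\{a\in\PP:U_a\cap F=\varnothing\}$, for every finite set $F$;
\item[(2)] $D(b)$, for every $b\in\PP$;
\item[(3)] the poset of cones $U\Subset V$, for every cone $V$;
\item[(4)] the poset of lifted caps.
\end{itemize}
\end{cor}
\begin{proof}
Take $Y=X$ for $\PP$, (1) and (4), and $Y=\dir V$ for (3). For (2), take the space of pairs of distinct points of $O_b$, in increasing order if $n=2$, with the open sets $O_{a_1}\times O_{a_2}$. The hypotheses of Lemma \ref{lem:nerve} follow from (G1).
\end{proof}

\subsection{The toric code}\label{subsec:toric}
The toric code \cite{Kitaev} is needed only in Section \ref{sec:holonomy}. Its qubits sit on the edges of the square lattice, whose midpoints we identify with $\bbZ^2$ by a similarity. Let $\Gamma=\{1,e,m,em\}\cong\bbZ_2^2$. We use the following results of \cite{Naa11}.

The ground state representation $(H_1,\Omega)$ is irreducible and its cone algebras are infinite factors. Composing it with the conjugation by a half-infinite string operator of type $x\in\Gamma$ gives an irreducible sector $H_x$, whose class does not depend on the string. These four sectors are inequivalent, and $e\otimes e\cong1\cong m\otimes m$ and $e\otimes m\cong em$. The double braiding is $1$ for the pairs $(e,e)$ and $(m,m)$, and $-1$ for $(e,m)$.

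Haag duality for this model is due to Naaijkens \cite{Naa12}. Since his cones are discretized differently, we include a proof for ours.

\begin{lem}\label{lem:toricHD}
The toric code satisfies Haag duality for all cones $\Lambda\subseteq\bbZ^2$.
\end{lem}
\begin{proof}
Put $\Lambda_1=\Lambda$, $\Lambda_2=\Lambda^\cc$ and $\R_i=\R(\Lambda_i)$. Both $\R_i$ are factors, by irreducibility.

All but finitely many points of $\Lambda_i$ lie in one nearest-neighbor component. Indeed, the points of the planar region defining $\Lambda_i$ at distance at least $2$ from its boundary form a path-connected set. Every lattice point of the region far from the apex reaches this set by a few unit steps pointing inwards. Neighboring qubits share a vertex and a plaquette. Hence the edges in $\Lambda_i$ form only one infinite component, both in the lattice and in its dual.

Call a Pauli operator supported in $\Lambda_i$ \emph{admissible} if it commutes with all stabilizers supported in $\Lambda_i$. Let $w$ be admissible in $\Lambda_1$. Its $Z$-strings have an even number of endpoints in every finite component of the graph with all vertices and with edge set $\Lambda_2$, because the product of the stars of such a component is supported in $\Lambda_1$. The number of endpoints in the infinite component is then even too. So the endpoints can be paired by strings in $\Lambda_2$, and likewise for the $X$-strings. Thus $w\Omega$ is a multiple of $w'\Omega$ for a Pauli operator $w'$ in $\Lambda_2$. The same holds with $\Lambda_1$ and $\Lambda_2$ exchanged.

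Let $p_i\in\R_i$ project onto the vectors fixed by all stabilizers supported in $\Lambda_i$. A Pauli operator $w$ in $\Lambda_i$ commutes with $p_i$ if it is admissible, and otherwise $p_iwp_i=0$. By the previous paragraph, $\Omega$ is cyclic in $L=p_1p_2H_1$ for both algebras $M_i=p_i\R_ip_i\vert_L$.

If $w,\tilde w$ are admissible in $\Lambda_1$ and $\langle\Omega,w\tilde w\Omega\rangle\neq0$, then $w\tilde w$ is a multiple of a stabilizer in $\Lambda_1$, so $w$ and $\tilde w$ commute. Hence $\Omega$ is a cyclic trace vector for $M_1$ and for $M_1'$. As it is cyclic for $M_2\subseteq M_1'$, we get $M_2=M_1'$.

This says $p_1\R_2'p_1p_2=p_1\R_1p_1p_2$. Since $\R_2$ is a factor, it follows that $p_1\R_2'p_1=p_1\R_1p_1$. Since $\R_1$ is a factor, it follows that $\R_2'=\R_1$.
\end{proof}

\section{Prefactorization algebras of cone cocycles}\label{sec:PFA}
No assumption on $\pi_0$ is made in this section unless it is stated explicitly.

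\begin{defi}\label{def:Z}
A \emph{cone cocycle} $z$ is a family of unitaries $z_{ba}\in\R(b)$, for $a\leq b$ in $\PP$, such that $z_{b'b}z_{ba}=z_{b'a}$. A \emph{morphism} $t:z\to z'$ is a family $t_a\in\R(a)$ such that $t_bz_{ba}=z'_{ba}t_a$. The resulting $C^\ast$-category is denoted by $\ZZ$, or by $\ZZ_{\pi_0}$.
\end{defi}

By Corollary \ref{cor:connected} we have $z_{ba}=u_bu_a^\ast$ with unitaries $u_a\in B(H)$ that are unique up to a common right factor. We use this formula to define $z_{ba}$ for \emph{all} $a,b\in\PP$. The relation $t_bz_{ba}=z'_{ba}t_a$ then holds for all $a,b$, so a morphism is determined by any one of its components.

\begin{lem}\label{lem:rho}
Let $z\in\ZZ$ and $a\in\PP$, and let $W\subseteq\bbZ^n$ be disjoint from some cone. Then
\[
\rho_a^W(x):=z_{ad}\,x\,z_{ad}^\ast\,,\qquad x\in\R(W)\,,
\]
does not depend on the choice of $d\in\PP$ with $U_d\cap W=\varnothing$. In particular, these maps are compatible with inclusions $W\subseteq W'$. Furthermore:
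\begin{itemize}
\item[(1)] $\rho_a^W$ is the identity if $W\cap U_a=\varnothing$, and it maps $\R(W)$ into itself if $U_a\subseteq W$.
\item[(2)] $z_{ba}\rho_a^W(x)=\rho_b^W(x)z_{ba}$ for all $b$, and $t_a\rho_a^W(x)=\rho_a^{\prime W}(x)t_a$ for all $t:z\to z'$.
\item[(3)] The maps $\pi^a_s:=\rho_a^{\{s\}}\circ\pi_{0,s}$ define an object $\pi^a\in\SSS(U_a)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $d,d'$ be two choices and $s\in W$. By Corollary \ref{cor:connected} (1), $z_{d'd}$ is a product of unitaries from algebras $\R(U)$ with $s\notin U$. So it commutes with $\R(\{s\})$. These algebras generate $\R(W)$, which proves independence.

For the first claim in (1), take $d=a$. For the second, by normality it suffices to consider $x\in\R(\{s\})$ with $s\in U_a$. By (G1) there is $d\leq a$ with $s\notin U_d$, and then $z_{ad}xz_{ad}^\ast\in\R(a)$.

Item (2) follows from $z_{ba}z_{ad}=z_{bd}$ and $t_az_{ad}=z'_{ad}t_d$, because $t_d$ commutes with $\R(W)$. In (3), commutativity follows by taking $W=\{s,s'\}$, and $z_{ba}$ localizes $\pi^a$ in $U_b$.
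\end{proof}

\subsection{Monoidal structure and braiding}
For a cone $V$, let $\End(V)$ be the strict monoidal $C^\ast$-category of normal unital $\ast$-endomorphisms of $\R(V)$. Its morphisms are the intertwiners in $\R(V)$. The product is composition on objects and $f\otimes g=f\rho(g)$ on morphisms, where $\rho$ is the source of $f$.

By Lemma \ref{lem:rho}, a cocycle gives objects $\rho_a:=\rho_a^{U_b}$ of $\End(U_b)$ for all $a\leq b$, and unitaries $z_{a'a}:\rho_a\to\rho_{a'}$ for all $a,a'\leq b$. For $a\leq b$ we define
\begin{equation}\label{eqn:tensor}
(z\otimes z')_{ba}:=z_{ba}\,\rho_a(z'_{ba})\,,\qquad(t\otimes t')_a:=t_a\,\rho_a(t'_a)\,.
\end{equation}

\begin{propo}\label{prop:monoidal}
The formulas \eqref{eqn:tensor} make $\ZZ$ a strict monoidal $C^\ast$-category with unit $z\equiv1$. The endomorphisms associated with $z\otimes z'$ are $\rho_a\rho'_a$.
\end{propo}
\begin{proof}
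The formulas are tensor products in $\End(V)$, for any cone $V$ containing the cones involved. So the cocycle identity, the morphism condition and $\ast$-functoriality follow from the interchange law.

Let $x\in\R(\{s\})$ with $s\in V\supseteq U_a$, and choose $d\leq a$ with $s\notin U_d$. Since $\rho_d(x)=x$, we have
\[
\Ad\big(z_{ad}\,\rho_d(z'_{ad})\big)(x)=\Ad z_{ad}\big(\rho_d(z'_{ad}\,x\,z_{ad}^{\prime\ast})\big)=\rho_a\rho'_a(x)\,.
\]
By normality this proves the second claim. Associativity and unitality are now inherited from $\End(V)$.
\end{proof}

Let $(a_1,a_2)\in D(b)$. An endomorphism $\rho_d\in\End(U_b)$ with $d\leq a_i$ preserves $\R(a_i)$ and fixes $\R(U_b\setminus U_{a_i})$ pointwise. Two such endomorphisms, one for $i=1$ and one for $i=2$, therefore commute. This is checked separately on $\R(a_1)$, on $\R(a_2)$ and on the remaining sites. For intertwiners $f_i\in\R(a_i)$ between such endomorphisms we get
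\begin{equation}\label{eqn:locality}
f_1\otimes f_2=f_1f_2=f_2\otimes f_1\,.
\end{equation}
In particular, we can define in $\End(U_b)$ the unitary
\begin{equation}\label{eqn:braiding}
\br(z,z')_b:=(z'_{ba_2}\otimes z_{ba_1})\,(z_{ba_1}\otimes z'_{ba_2})^\ast\,:\ \rho_b\rho'_b\longrightarrow\rho'_b\rho_b\,.
\end{equation}

\begin{propo}\label{prop:braiding}
The unitary \eqref{eqn:braiding} does not depend on $(a_1,a_2)\in D(b)$. It defines a braiding on $\ZZ$, which is symmetric for $n\geq3$. For $n=2$, the formulas $(\TT z)_{ba}=z_{b+1,a+1}$ and $(\TT t)_a=t_{a+1}$ define a strict braided automorphism $\TT$ of $\ZZ$.
\end{propo}
\begin{proof}
Replacing $(a_1,a_2)$ by a smaller pair $(d_1,d_2)$ inserts the factor
\[
(z'_{a_2d_2}\otimes z_{a_1d_1})(z_{a_1d_1}\otimes z'_{a_2d_2})^\ast\,,
\]
which is $1$ by \eqref{eqn:locality}. Independence follows because $D(b)$ is connected. For $b\leq b'$ one can use the same pair, which shows that $\br(z,z')$ is a morphism. Naturality follows from \eqref{eqn:locality} applied to $t_{a_1}$ and $t'_{a_2}$.

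With $f=z_{ba_1}$, $f'=z'_{ba_1}$ and $g=z''_{ba_2}$, the $b$-component of $(\br(z,z'')\otimes1)(1\otimes\br(z',z''))$ is
\[
(g\otimes f\otimes f')(f\otimes g\otimes f')^\ast(f\otimes g\otimes f')(f\otimes f'\otimes g)^\ast=\br(z\otimes z',z'')_b\,.
\]
The other hexagon identity is analogous. For $n\geq3$ we also have $(a_2,a_1)\in D(b)$, so $\br(z',z)=\br(z,z')^\ast$. For $n=2$, all constructions are invariant under $a\mapsto a+1$.
\end{proof}

Transporting \eqref{eqn:braiding} from $b$ to $a$ gives the following formulas in $\End(U_b)$:
\begin{subequations}\label{eqn:braidingexplicit}
\begin{align}
\br(z,z')_a&=z_{a'a}^{\prime\ast}\,\rho_a(z'_{a'a})&&\text{if }(a,a')\in D(b)\,,\label{eqn:right}\\
\br(z',z)_a&=\rho_a(z'_{a'a})^\ast\,z'_{a'a}&&\text{if }(a',a)\in D(b)\,.\label{eqn:left}
\end{align}
\end{subequations}

\subsection{Prefactorization algebra structure}
For $a\in\PP$, call two cocycles \emph{$a$-equivalent} if there is a unitary morphism $t$ between them with $t_a=1$. Let $\ZZ(a)$ be the $C^\ast$-category whose objects are the classes $[z]_a$ and whose morphisms $[z]_a\to[z']_a$ are the components $t_a$ of morphisms $t:z\to z'$.

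By Lemma \ref{lem:rho} (2), $\rho_a$ depends only on $[z]_a$, and the tensor product \eqref{eqn:tensor} descends to $\ZZ(a)$. The quotient functor $q_a:\ZZ\to\ZZ(a)$ is a strict monoidal unitary equivalence.

For $n=2$ we identify $\ZZ(a+1)$ with $\ZZ(a)$ through $[z]_{a+1}\mapsto[\TT z]_a$. In all dimensions we thus obtain a category $\ZZ(U)$ which depends only on the cone $U=U_a$.

\begin{theo}\label{theo:main}
Let $n\geq2$, let $\{\AAA(s)\}_{s\in\bbZ^n}$ be any family of unital $C^\ast$-algebras and let $\pi_0$ be any representation. Then $U\mapsto\ZZ(U)$ is a locally constant prefactorization algebra over $\Cone(\bbZ^n)$ with values in strict monoidal $C^\ast$-categories.
\end{theo}
\begin{proof}
Any family of unitaries $w_d\in\R(d)$ is a unitary morphism from $z$ to the cocycle $(w_{d'}z_{d'd}w_d^\ast)$. Let $a<b$. Taking $w_b=z_{ba}^\ast$ and $w_d=1$ otherwise, we see that every class $[z]_a$ has a representative with $z_{ba}=1$.

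For such representatives we have $\rho_a=\rho_b$, and morphisms between them satisfy $t_a=t_b$. They are also closed under tensor products. Hence
\[
\iota:\ZZ(a)\longrightarrow\ZZ(b)\,,\qquad[z]_a\longmapsto[z]_b\quad(\text{for }z_{ba}=1)\,,\qquad t_a\longmapsto t_a
\]
is a well-defined, fully faithful, strict monoidal $\ast$-functor. It is a unitary equivalence because every cocycle is unitarily isomorphic to one with $z_{ba}=1$.

For $a<b<b'$ we can arrange $z_{ba}=z_{b'b}=1$ by also taking $w_{b'}=z_{b'a}^\ast$. So the functors $\iota$ compose strictly. For $n=2$ they commute with the identifications above.

Now let $a_1,a_2\leq b$ have disjoint cones. After relabeling, we may assume $(a_1,a_2)\in D(b)$. For cocycles $z^i$ with $z^i_{ba_i}=1$, formula \eqref{eqn:braiding} gives $\br(z^1,z^2)_b=1$, that is
\[
[z^1\otimes z^2]_b=[z^2\otimes z^1]_b\,.
\]
By \eqref{eqn:locality} the morphisms commute too. Thus the images of $\ZZ(a_1)$ and $\ZZ(a_2)$ commute strictly in $\ZZ(b)$.

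For mutually disjoint $U_1,\dots,U_m\subseteq V$, we define the structure map by
\[
\bigotimes_i\ZZ(U_i)\longrightarrow\ZZ(V)\,,\qquad(x_1,\dots,x_m)\longmapsto\iota x_1\otimes\cdots\otimes\iota x_m\,,
\]
on both objects and morphisms. By the commutation just shown, this $\ast$-functor is strict monoidal and invariant under permutations. It is compatible with identities and composition because the functors $\iota$ are strict monoidal and compose strictly.
\end{proof}

Propositions 4.5 and 4.7 of \cite{BCNS} apply to every prefactorization algebra of this type. They yield the following consequence.

\begin{cor}
For every $\pi_0$, there is an underlying locally constant prefactorization algebra on the open disks in $\bbR\times\bbS^{n-1}$, and an underlying $\mathbb{E}_n$-monoidal $C^\ast$-category.
\end{cor}

\subsection{Comparison with superselection sectors}
By Lemma \ref{lem:rho}, the assignments $[z]_a\mapsto\pi^a$ and $t_a\mapsto t_a$ define faithful $\ast$-functors
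\[
\Phi_U:\ZZ(U)\longrightarrow\SSS(U)\,.
\]
They commute with inclusions of cones and send the unit to $\pi_0$.

\begin{theo}\label{theo:comparison}
\begin{itemize}
\item[(1)] Under approximate Haag duality, all $\Phi_U$ are unitary equivalences. In particular, $\SSS\simeq\ZZ$ is braided for $n=2$ and symmetric for $n\geq3$.
\item[(2)] Under Haag duality, all $\Phi_U$ are isomorphisms of categories. For faithful $\pi_0$, they identify the prefactorization algebra of Theorem \ref{theo:main} with that of \cite[Corollary 4.3]{BCNS}.
\end{itemize}
\end{theo}
\begin{proof}
Item (1): Let $L:\pi^a\to\pi^{\prime a}$ be an intertwiner and put $t_b=z'_{ba}Lz_{ab}$. This operator intertwines $\pi^b$ and $\pi^{\prime b}$, so $t_b\in\R(U_b^\cc)'$. Choose $d\leq b$ with $U_d\Subset U_b$. Then $t_d\in\R(b)$, hence $t_b=z'_{bd}t_dz_{db}\in\R(b)$. So $\Phi_U$ is full.

Let $\pi$ be a sector, and let $u,u'$ localize it in cones $W,W'\Subset V$. If $W\subseteq W'$, then $u'u^\ast\in\R(W^{\prime\cc})'\subseteq\R(V)$. By Corollary \ref{cor:connected} (3), we have $u'u^\ast\in\R(V)$ for all $W,W'\Subset V$. For each $b\in\PP$, choose a unitary $u_b$ localizing $\pi$ in some cone $W\Subset U_b$. Then $z_{b'b}=u_{b'}u_b^\ast$ is a cone cocycle with $\pi^b=\Ad u_b\circ\pi$. This proves essential surjectivity.

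Item (2): Now it suffices that $u_b$ localizes $\pi$ in $U_b$. For $\pi\in\SSS(U_a)$ we may take $u_a=1$, so $\Phi_U$ is surjective on objects. It is injective on objects by fullness, applied to $L=1$.

The monoidal structure of \cite[Lemma 3.19]{BCNS} is given by composing the normal extensions $\rho_a$ and by the second formula in \eqref{eqn:tensor}, so it agrees with ours. On both sides the factorization products are the monoidal products of the inclusions, by the Eckmann--Hilton argument in \cite[Section 4.2]{BCNS}.
\end{proof}

\subsection{Invariance within a phase}
We first note that the construction depends only on the abstract cone algebras.

\begin{propo}\label{prop:local}
Suppose that $\pi_1$ is quasi-equivalent to $\pi_0$ on every cone, for instance that $\pi_1$ is a sector. Then $\ZZ_{\pi_1}\cong\ZZ_{\pi_0}$, compatibly with all structures above.
\end{propo}
\begin{proof}
There are normal isomorphisms between the cone algebras which commute with inclusions. They identify cocycles and morphisms. They also identify the endomorphisms $\rho_a$ of $\R(V)$, since these are normal and are given on $\R(\{s\})$ by $\Ad z_{ad}$ with $d\leq a$. A sector satisfies the hypothesis because each cone lies in the complement of another one.
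\end{proof}

In the rest of this subsection we consider a spin system.

\begin{defi}
An automorphism $\alpha$ of $\AAA$ is \emph{cone preserving} if the following holds for both $\beta=\alpha$ and $\beta=\alpha^{-1}$. For every cone $U$ and every cap $O\supseteq\overline{\dir U}$, there are a cone $V$ with $\overline{\dir V}\subseteq O$ and a unitary $v\in\AAA$ such that $\beta(\AAA(U))\subseteq v\,\AAA(V)\,v^\ast$.
\end{defi}

The approximately factorizable automorphisms of \cite[Definition 1.2]{Ogata} are cone preserving, by item (i) of that definition. As explained there, they include the quasi-local automorphisms which define gapped phases on $\bbZ^2$.

\begin{theo}\label{theo:phase}
Let $\pi_0$ be any representation of a spin system and let $\alpha$ be cone preserving. Then there is a braided unitary equivalence $\ZZ_{\pi_0}\simeq\ZZ_{\pi_0\alpha}$. For $n=2$, it commutes with $\TT$ up to a monoidal unitary isomorphism.
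\end{theo}
\begin{proof}
We embed both categories into a common one, using auxiliary algebras as in \cite{BF,Ogata}. Objects associated with $\pi_0\alpha$ carry a tilde.

\emph{Step 1: A common target.} For a lifted cap $O$, write $a\prec O$ if $\overline{O_a}\subseteq O$, and let $\B(O)$ be the norm closure of $\bigcup_{a\prec O}\R(a)$. By (G2) this union is directed and $\B(O)$ contains $\pi_0(\AAA)$. Since $\alpha$ is cone preserving, $\widetilde\B(O)=\B(O)$.

We need the following fact, whose proof is the argument of \cite[Lemma 2.2]{AHD}:
\begin{equation}\label{eqn:E}
C^\ast\big(\R(b),\B(O_b)\big)\cap\R(U_b^\cc)'\subseteq\R(b)\,.
\end{equation}
By (G2), an element $x$ of the left side is a norm limit of elements of algebras $\R(U_b\cup F)$ with $F\subseteq U_b^\cc$ finite. Averaging over the unitary group of $\AAA(F)$ is contractive, fixes $x$ and maps $\R(U_b\cup F)$ into $\R(b)$. This proves \eqref{eqn:E}.

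Let $\YY$ be the following $C^\ast$-category. An object consists of a cocycle of unitaries $y_{O'O}\in\B(O')$, for lifted caps $O\subseteq O'$, together with unital $\ast$-endomorphisms $\varphi_O$ of all $\B(O')$ with $O'\supseteq O$. These are required to be compatible with enlarging $O'$ and to satisfy $\varphi_{O'}=\Ad y_{O'O}\circ\varphi_O$. A morphism is a family $t_O\in\B(O)$ which intertwines both $y$ and $\varphi$. Composition of endomorphisms and the formulas \eqref{eqn:tensor} make $\YY$ strict monoidal. It is the same category for $\pi_0$ and for $\pi_0\alpha$.

Choose $a(O)\prec O$ for every $O$, equivariantly under shifts if $n=2$. Define $J:\ZZ\to\YY$ by $y_{O'O}=z_{a(O')a(O)}$ and $t_O=t_{a(O)}$, with $\varphi_O$ the norm continuous extension of $\rho_{a(O)}$. This functor is faithful and strict monoidal, and it commutes with shifts.

It is also full. Given $t:Jz\to Jz'$, the operator $t_b=z'_{b\,a(O)}t_Oz_{a(O)\,b}$ is independent of $O$ by Corollary \ref{cor:connected} (4). It intertwines $\pi^b$ and $\pi^{\prime b}$, so it commutes with $\R(U_b^\cc)$. Take $O=O_b$ and $d\leq b$ with $d\prec O_b$. Then $t_d\in\B(O_b)$ and $t_b=z'_{bd}t_dz_{db}$, so $t_b\in\R(b)$ by \eqref{eqn:E}. In the same way we obtain $\widetilde J:\widetilde\ZZ\to\YY$.

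\emph{Step 2: The essential images agree.} Let $z\in\ZZ$ and $b\in\PP$. The set $U_b^\cc$ lies in a cone whose closed cap is the complement of $\dir U_b$. So there are a unitary $v_b\in\AAA$ and a cone $V_b$, whose closed cap misses the axis of $U_b$, such that $\alpha(\AAA(U_b^\cc))\subseteq v_b\AAA(V_b)v_b^\ast$. Choose $d(b)\leq b$ with $d(b)\prec O_b$ and $U_{d(b)}\cap V_b=\varnothing$, and put
\[
w_b:=\pi_0(v_b)\,\pi^{d(b)}(v_b)^\ast\in\B(O_b)\,.
\]
Then $\Ad w_b\circ\pi^{d(b)}\circ\alpha$ agrees with $\pi_0\alpha$ on $\AAA(U_b^\cc)$.

For $b\leq b'$, the unitary $\tilde z_{b'b}:=w_{b'}z_{d(b')d(b)}w_b^\ast\in\B(O_{b'})$ therefore commutes with $\widetilde\R(U_{b'}^\cc)$. By \eqref{eqn:E} for $\pi_0\alpha$, we get a cocycle $\tilde z\in\widetilde\ZZ$. Its sectors are $\tilde\pi^b=\Ad w_b\circ\pi^{d(b)}\circ\alpha$.

With $a=a(O)$, the unitaries $t_O:=w_az_{d(a)a}\in\B(O)$ intertwine the cocycles of $Jz$ and $\widetilde J\tilde z$. They intertwine $\varphi_O$ and $\tilde\varphi_O$ on $\pi_0(\AAA)$. Both maps are normal on each $\R(b)$ with $b\prec O'$, because such an algebra is conjugate by a unitary of $\pi_0(\AAA)$ to a subalgebra of some $\widetilde\R(b')$ with $b'\prec O'$. Hence $t:Jz\to\widetilde J\tilde z$ is a unitary in $\YY$.

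By symmetry, $J$ and $\widetilde J$ have the same essential image. This gives a monoidal unitary equivalence which is compatible with $\TT$.

\emph{Step 3: The braidings agree.} For $z,z'\in\ZZ$, with $t,t'$ as in Step 2, consider
\[
\delta:=\big\Vert(t'\otimes t)\,J\br(z,z')-\widetilde J\br(\tilde z,\tilde z')\,(t\otimes t')\big\Vert\,.
\]
This number does not depend on the choices of $d(b)$, because $\widetilde J$ is full and the braiding is natural.

Fix $O$ and $b\prec O$ with $b\geq a=a(O)$, and take $(b_1,b_2)\in D(b)$. Compute the braiding of $\widetilde\ZZ$ with the pair $(b_1,b_2)$ and that of $\ZZ$ with $(d(b_1),d(b_2))$. Using $t_Oz_{a\,d(b_1)}=\tilde z_{ab_1}w_{b_1}$ and its analog for $z'$, we find
\[
\delta=\Vert w'_{b_2}\otimes w_{b_1}-w_{b_1}\otimes w'_{b_2}\Vert\leq2\Vert w_{b_1}-1\Vert+2\Vert w'_{b_2}-1\Vert\,.
\]
By (G1), the cones $U_{d(b_i)}$ can be chosen to avoid any finite set. As $v_{b_i}$ is a norm limit of local elements, the right side can be made arbitrarily small. So $\delta=0$.
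\end{proof}

\begin{ex}
Let $\pi_0$ be a non-Abelian anyon sector of a Haag dual vacuum, as in \cite{WW}. Approximate Haag duality fails throughout the phase of $\pi_0$. By Proposition \ref{prop:local} and Theorems \ref{theo:comparison} and \ref{theo:phase}, the category $\ZZ$ at every point of that phase is braided equivalent to the sector category of the vacuum. This agrees with the anyon content argued for in \cite{WW}.
\end{ex}

\section{A state whose sectors admit no tensor product}\label{sec:nogo}
We now show that Theorem \ref{theo:main} becomes false if $\ZZ(U)$ is replaced by $\SSS(U)$. As in \cite{WW}, the reference representation contains a non-Abelian charge. We arrange the sites so that the commutant $\R(U_0^\cc)'$ is a finite factor for one cone $U_0$, which bounds the multiplicities in all sectors.

\begin{theo}\label{theo:nogo}
For every $n\geq2$, the spin system $\AAA(s)=\mathrm{Mat}_6(\bbC)$ on $\bbZ^n$ has an irreducible representation $\pi_0$ for which there is no $\ast$-functor $\SSS\otimes\SSS\to\SSS$. In particular, $\SSS$ admits no monoidal structure and the categories $\SSS(U)$ admit no factorization products.
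\end{theo}
\begin{proof}
\emph{Step 1: The sites.} We use the quantum double model \cite{Kitaev} for $G=S_3$, with a copy of $B(\ell^2G)$ on each edge of the square lattice $(\mathcal V,\mathcal E)$. Let $\gamma_j$ be the horizontal ray which starts at $(0,j)$ and runs to the right. Put
\[
\mathcal E_1=\bigcup_{j\geq0}\gamma_{2j}\,,\qquad\mathcal E_2=\mathcal E\setminus\mathcal E_1\,,\qquad o=(0,0)\,.
\]
We identify $\mathcal E$ with $\bbZ^n$ in such a way that $\mathcal E_1$ is a cone $U_0$ and every cone contains some $\gamma_j$.

To do so, let $U_0$ be an open half-space. Take countably many cones, each inside $U_0$ or $U_0^\cc$, such that every cone contains one of them. Choose disjoint infinite subsets of these cones, leaving infinitely many points of $U_0$ and of $U_0^\cc$ unused. Map $\gamma_2,\gamma_4,\dots$ onto the subsets in $U_0$ and $\gamma_0$ onto the rest of $U_0$. Map $\gamma_{-1},\gamma_{-2},\dots$ onto the other subsets and the remaining edges onto the rest of $U_0^\cc$.

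\emph{Step 2: The representations.} Let $Y$ be the set of pairs $(g,[h])$ of the following kind. Here $g\in G^{\mathcal E}$ and $h\in G^{\mathcal V}$ satisfy $g_{xy}=h_xh_y^{-1}$ for all but finitely many edges, and $[h]$ is the class of $h$ modulo changes at finitely many vertices.

The compact group $G^{\mathcal V}$ acts freely on $Y$, by $g_{xy}\mapsto k_xg_{xy}k_y^{-1}$ and $[h]\mapsto[kh]$, with countably many orbits. Give each orbit the Haar probability measure. The map $g_{xy}\mapsto ag_{xy}$ on a single edge preserves the measure, since it maps the part of an orbit with fixed $k_x$ to the corresponding part of an orbit. So $\AAA$ acts on $L^2(Y)$, and it commutes with the right action $[h]\mapsto[hb]$ of $G$.

For an irreducible representation $\sigma$ of $G$ on $\bbC^d$, let $\pi_\sigma$ be the representation of $\AAA$ on
\[
H_\sigma=\{\psi\in L^2(Y,\bbC^d):\psi(yb)=\sigma(b)^{-1}\psi(y)\text{ for all }b\in G\}\,.
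\]
For a ray $\gamma=(x_0,x_1,\dots)$, the sequence $g_{x_0x_1}\cdots g_{x_{i-1}x_i}h_{x_i}$ is eventually constant. Call its limit $w_\gamma$. Multiplication by $\sigma(w_\gamma)$ is a unitary $H_\sigma\to H_1\otimes\bbC^d$ which intertwines $\AAA(\gamma^\cc)$, where $1$ denotes the trivial representation.

We put $\pi_0:=\pi_\sigma$ for the two-dimensional $\sigma$. By Step 1, $\pi_1\oplus\pi_1$ is a sector.

\emph{Step 3: Clean vectors.} The \emph{constraints} are the commuting projections onto flatness at a plaquette and onto gauge invariance at a vertex. Call a non-zero vector \emph{clean} if it satisfies all constraints except possibly the one at $o$. We claim that every non-zero subrepresentation of a sector contains a clean vector.

For odd $r$, let $B_r=[-r,r]^2$. Let $Q_r$ be the product of the constraints at all plaquettes and vertices not contained in $B_r$. Let $L_r\in\AAA(\mathcal E_2)$ project onto trivial holonomy along $\partial B_r$. In $\pi_0$, both $Q_r$ and $L_r$ tend strongly to $1$. For the vertex constraints this is the martingale convergence theorem on each orbit.

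The same limits hold in every sector. For $L_r$ this is because $\mathcal E_2=U_0^\cc$. For $Q_r$, fix five disjoint cones. Each constraint involves four edges and so avoids one of these cones. For each cone, the product of the factors of $Q_r$ which avoid it tends to $1$, and therefore so does $Q_r$.

A non-zero subrepresentation thus contains a non-zero vector fixed by $Q_rL_r$ for some $r$. Project it onto a definite configuration of the edges of $B_r$, such that the result is non-zero. Change the interior edges to make this configuration flat, which is possible because the boundary holonomy is trivial. Finally, apply the constraints at all vertices of $B_r$ other than $o$. The corresponding gauge transformations act freely on the configurations of $B_r$, so the result is non-zero. It is clean, which proves the claim.

The flat configurations form a single orbit $G^{\mathcal V}$ in $Y$. Hence the clean vectors in $H_\sigma$ are the functions $k\mapsto\sigma(k_o)^{-1}v$ on this orbit, with $0\neq v\in\bbC^d$. The gauge transformations at $o$ act irreducibly on their span. By the claim, $\pi_0$ and $\pi_1$ are irreducible. Let $\Omega\in H_1$ be a clean unit vector. It is invariant under all gauge transformations.

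\emph{Step 4: The state of a clean vector on $\AAA(\mathcal E_2)$.} Let $\eta$ be a clean unit vector in any representation. Let $F$ be the set of edges of $B_r$ in $\mathcal E_2$, which forms a connected graph containing all vertices of $B_r$. Let $W$ be the set of vertices of $B_r$ which lie on $\partial B_r$ or on $\mathcal E_1$. Any two vertices of $W$ are joined by a path outside $F$.

Consider a matrix unit $|c\rangle\langle c'|$ with $c,c'\in G^F$. By flatness of $\eta$, its expectation vanishes unless $c$ and $c'$ are flat and have the same holonomies between all vertices of $W$. In that case $c$ arises from $c'$ by a gauge transformation at vertices of $B_r\setminus W$. This transformation is supported in $F$ and fixes $\eta$, so the expectation equals the probability of $c'$. That probability is the same for all flat $c'$, because the gauge transformations at the vertices of $B_r\setminus\{o\}$ permute them transitively.

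So the density matrix of $\eta$ on $F$ does not depend on $\eta$, and it is a multiple of a projection $p_r$. In particular, $\eta$ and $\Omega$ define the same state $\omega$ on $\AAA(\mathcal E_2)$.

\emph{Step 5: The factor $M=\pi_1(\AAA(\mathcal E_2))''$ has cyclic vector $\Omega$ and finite commutant.} The local operators $a$ on $\mathcal E_1$ with $a\Omega\in M\Omega$ form an algebra. It contains all functions of an edge variable, by flatness of the plaquette above that edge. It also contains the left translations of each edge, by induction along the ray and gauge invariance at the left endpoint. So it contains all local operators on $\mathcal E_1$. As $\pi_1$ is irreducible, $\Omega$ is cyclic for $M$.

The projections $p_r$ decrease to a projection $p\in M$ with $p\Omega=\Omega$. For local $a,b\in\AAA(\mathcal E_2)$ and large $r$, Step 4 gives
\[
\omega(ap_rb)=\mathrm{tr}(p_rap_rb)/\mathrm{tr}(p_r)=\omega(bp_ra)\,.
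\]
Hence $\Omega$ is a cyclic trace vector for $pMp$ on $pH_1$, and $M'\cong M'p=(pMp)'$ is finite.

\emph{Step 6: Conclusion.} By Steps 3--5, every non-zero subrepresentation of a sector contains a copy of $\pi_1\vert_{\AAA(\mathcal E_2)}$. The sector itself restricts on $\AAA(\mathcal E_2)$ to two such copies. Since $M'$ is finite, no sector has three mutually orthogonal non-zero subrepresentations.

On the other hand, the endomorphism algebra of $\pi_1\oplus\pi_1$ is $\mathrm{Mat}_2(\bbC)$. A $\ast$-functor $\SSS\otimes\SSS\to\SSS$ would embed $\mathrm{Mat}_4(\bbC)$ unitally into the endomorphism algebra of some sector. This is a contradiction.
\end{proof}

\section{The holonomy on the lattice $\bbZ^2$}\label{sec:holonomy}
Let $n=2$. In \cite[Section 4.2]{BCNS}, the braiding of a prefactorization algebra is computed by moving two objects into disjoint cones. Up to the choice of orientation, this is \eqref{eqn:braiding}. The holonomy is computed by composing the monoidal equivalences $\iota$ and their quasi-inverses along a zig-zag of cones that winds once around the origin.

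For $a\leq b$, the unitaries $z_{ba}$ form a natural isomorphism $\iota\,q_a\Rightarrow q_b$, which is monoidal by \eqref{eqn:tensor}. A counterclockwise zig-zag lifts to one from $a$ to $a+1$, and $q_{a+1}=q_a\TT$. So $q_a$ identifies the counterclockwise holonomy with $\TT$ as a monoidal functor. The clockwise convention of \cite{BCNS} gives $\TT^{-1}$.

\subsection{Holonomy and twists}
A \emph{twist} on $\ZZ$ is a unitary natural automorphism $\theta$ of the identity functor such that
\[
\theta(z\otimes z')=\big(\theta(z)\otimes\theta(z')\big)\,\br(z',z)\,\br(z,z')\,.
\]
The computation below is close to the analysis of global intertwiners on the circle by Fredenhagen, Rehren and Schroer \cite{FRS}.

\begin{theo}\label{theo:holonomy}
Assume approximate Haag duality. Then $h(z)_a:=z_{a+1,a}$ defines a unitary natural isomorphism $h:\mathrm{id}\Rightarrow\TT$ with
\begin{equation}\label{eqn:h}
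h(z\otimes z')=\big(h(z)\otimes h(z')\big)\,\br(z',z)\,\br(z,z')\,.
\end{equation}
Consequently, the holonomy is unitarily isomorphic to the identity as a monoidal functor if and only if $\SSS\simeq\ZZ$ admits a twist.
\end{theo}
\begin{proof}
The sector of $\TT z$ at $a$ is $\pi^{a+1}$, and $z_{a+1,a}$ intertwines $\pi^a$ with it. By the fullness in Theorem \ref{theo:comparison}, $h(z)$ is a morphism. In particular, $z_{a+1,a}\in\R(a)$ for all $a$. Naturality is the relation $t_{a+1}z_{a+1,a}=z'_{a+1,a}t_a$.

Choose $a,a',b,b'$ with $(a,a')\in D(b)$ and $(a',a+1)\in D(b')$. For instance, take two narrow opposite cones and two wide cones which join them on either side. Write $\rho$ and $\bar\rho$ for the endomorphisms $\rho_a$ of $\R(b)$ and of $\R(b')$, respectively. Put $f=z_{a'a}$ and $g=z_{a+1,a'}$, and define $f',g'$ likewise for $z'$. By Lemma \ref{lem:rho} (2),
\[
h(z\otimes z')_a=g\,\rho_{a'}^{U_{b'}}(g')\,f\,\rho(f')=gf\,\bar\rho(g')\,\rho(f')\,.
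\]
Since $g'f'=h(z')_a\in\R(a)$, the unitary $f'$ also lies in $\R(b')$. We obtain
\[
h(z\otimes z')_a=\big(h(z)\otimes h(z')\big)_a\,\bar\rho(f')^\ast\rho(f')\,.
\]

By \eqref{eqn:right}, we have $\br(z,z')_a=f^{\prime\ast}\rho(f')$. Applying \eqref{eqn:left} to $(a'-1,a)\in D(b'-1)$ gives $\br(z',z)_a=\bar\rho(f'')^\ast f''$, where $f''=z'_{a'-1,a}$. Now $f'=kf''$ with $k=z'_{a',a'-1}\in\R(a')$, and $\bar\rho(k)=k$. Hence $\br(z',z)_a=\bar\rho(f')^\ast f'$, which proves \eqref{eqn:h}.

It follows that $\mu\mapsto\mu\circ h$ is a bijection from monoidal unitary isomorphisms $\mu:\TT\Rightarrow\mathrm{id}$ to twists.
\end{proof}

\begin{rem}
A braided $C^\ast$-tensor category with conjugates and simple unit has a canonical twist \cite{Mueger}. So, for irreducible $\pi_0$, the holonomy in Theorem \ref{theo:holonomy} is trivial on the dualizable sectors. This explains the outcome of \cite[Example 4.15]{BCNS}. For conformal nets, the rotation by $2\pi$ provides a twist on all representations \cite{MS}. The next theorem shows that the analogous statement fails on the lattice.
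\end{rem}

\subsection{States with non-trivial holonomy}

\begin{theo}\label{theo:notwist}
The system of qubits on $\bbZ^2$ has an irreducible representation which satisfies Haag duality for all cones and whose category of sectors admits no twist. The self-equivalence of \cite[Corollary 4.12]{BCNS} is non-trivial for this representation.
\end{theo}

We stack infinitely many toric codes and put an anyon into the $k$-th layer with probability of order $1/k$. The convergence of $\sum_k k^{-2}$ makes this a sector, while the divergence of $\sum_kk^{-1}$ rules out a twist.

\begin{proof}
\emph{Step 1: A reference vector.} We use the notation of Subsection \ref{subsec:toric}. A \emph{location} is a vertex together with an adjacent plaquette. Choose locations $v_0,v_1,\dots$ with distinct vertices and distinct plaquettes, such that every cone contains, for some $j\geq1$, the star and plaquette of $v_j$ and half-infinite strings starting at $v_j$. This is possible because there is a countable family of cones such that every cone contains one of them.

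The joint eigenspaces of the stars and plaquettes in each $H_x$ are one-dimensional. For $x\neq1$, let $\eta_x\in H_x$ be a unit vector whose only excitation is a charge $x$ at $v_0$. Let $\psi_{j,x}\in H_1$ be a unit vector whose only excitations are charges $x$ at $v_0$ and $v_j$. Define the unit vector
\[
\Psi:=\sum_{j\geq1}\sum_{x\neq1}(3\cdot2^j)^{-1/2}\,\psi_{j,x}\in H_1\,.
\]
For every cone $\Lambda$ there are bounded $\AAA(\Lambda^\cc)$-intertwiners
\begin{equation}\label{eqn:y}
y_x:H_1\longrightarrow H_x\quad\text{with}\quad y_x\Psi=\eta_x\qquad(x\neq1)\,.
\end{equation}
Indeed, take $v_j$ in $\Lambda$ as above. The projection onto charge $x$ at $v_j$ lies in $\AAA(\Lambda)$ and maps $\Psi$ to a non-zero multiple of $\psi_{j,x}$. A half-infinite string from $v_j$ inside $\Lambda$ gives a unitary $\AAA(\Lambda^\cc)$-intertwiner $H_1\to H_x$ which removes the charge at $v_j$. A multiple of the composite satisfies \eqref{eqn:y}.

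\emph{Step 2: The representation.} The subsets $(2^{k-1},0)+2^k\bbZ^2$, for $k\geq1$, are mutually disjoint. Place a rescaled toric code on each of them, and let $\pi_0$ act on the infinite tensor product $\bigotimes_k(H_1,\Psi)$. The remaining qubits are put in a pure product state and play no further role.

A cone $U$ meets the $k$-th layer in a cone $\Lambda_k$ of that layer. The $\Lambda_k$ have the same axis and angle, and their apexes are bounded in the coordinates of the layers. So they all contain one cone $\Lambda$.

For infinite tensor products of von Neumann algebras one has $(\bigotimes_kM_k)'=\bigotimes_kM_k'$. To see this, slice an element of the left side by the reference state on all factors beyond the $N$-th, apply the commutation theorem for finite tensor products, and let $N\to\infty$. Hence $\pi_0$ is irreducible, and it satisfies Haag duality by Lemma \ref{lem:toricHD}.

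\emph{Step 3: The sectors.} Put $K=\bigoplus_{x\in\Gamma}H_x$ and
\[
\varepsilon_k=\frac1{6k}\,,\qquad\xi_k=\sqrt{1-3\varepsilon_k}\,\Psi+\sqrt{\varepsilon_k}\sum_{x\neq1}\eta_x\in K\,.
\]
For a non-empty set $I$ of layers, we claim that $\bigotimes_{k\in I}(K,\xi_k)$ is a sector of the system formed by these layers.

Fix a cone $U$ and take $\Lambda$ as in Step 2. Let $Y_k:H_1\to K$ have the components $\sqrt{1-3\varepsilon_k}\cdot1$ and $\sqrt{\varepsilon_k}\,y_x$. It intertwines $\AAA(\Lambda_k^\cc)$ and satisfies $Y_k\Psi=\xi_k$. Write $Y_k^\ast Y_k=1+b_k$. Then
\[
b_k\geq-\tfrac12\,,\qquad\langle\Psi,b_k\Psi\rangle=0\,,\qquad\Vert b_k\Vert\leq C\varepsilon_k\,,
\]
with $C$ independent of $k$. The isometric intertwiner $u_k=Y_k(1+b_k)^{-1/2}$ satisfies
\[
1\geq\langle u_k\Psi,\xi_k\rangle=\langle\Psi,(1+b_k)^{1/2}\Psi\rangle\geq1-\tfrac12C^2\varepsilon_k^2\,,
\]
because $\sqrt{1+b}\geq1+b/2-b^2/2$ for $b\geq-1$. Since $\sum_k\varepsilon_k^2<\infty$, the product $\bigotimes_{k\in I}u_k$ exists. It embeds the reference representation of these layers, restricted to $U^\cc$, into the restriction of $\bigotimes_{k\in I}(K,\xi_k)$.

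The latter is a tensor product of factor representations, hence a factor representation, and it acts on a separable space. The embedded subrepresentation has an infinite commutant. So the two are unitarily equivalent, which proves the claim.

Tensoring with the reference representation of the other layers gives a sector $\sigma_I$ of the full system. By the commutant formula in Step 2,
\[
\End(\sigma_I)=L^\infty\Big(\Gamma^I,\prod_{k\in I}\mu_k\Big)\,,\qquad\mu_k(1)=1-3\varepsilon_k\,,\quad\mu_k(x)=\varepsilon_k\ \ (x\neq1)\,.
\]
A cocycle for $\sigma_I$ can be chosen to act only on the layers in $I$. Its endomorphisms then fix all operators on the other layers. For disjoint $I,I'$, formulas \eqref{eqn:tensor} and \eqref{eqn:braidingexplicit} therefore show that $\sigma_I\otimes\sigma_{I'}\cong\sigma_{I\cup I'}$ and that the double braiding is trivial. Under this isomorphism, the tensor product of endomorphisms is the product of functions.

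\emph{Step 4: There is no twist.} Suppose that $\theta$ is a twist, and let $\theta_k(x)$ be its value on the anyon $x$ in the $k$-th layer. The fusion rules and double braidings of the toric code give
\[
\theta_k(1)=1\,,\qquad\theta_k(e)^2=\theta_k(m)^2=1\,,\qquad\theta_k(em)=-\theta_k(e)\,\theta_k(m)\,.
\]
So all values are $\pm1$ and at least one of them is $-1$. It follows that
\[
0\leq\int\theta_k\,d\mu_k\leq1-2\varepsilon_k\,.
\]
By naturality, $\theta(\sigma_{\{k\}})$ is the function $\theta_k$. Let $\Theta$ be the value of $\theta$ on $\sigma_I$ for $I$ the set of all layers. By Step 3, for every $l$ we have
\[
\Theta(x_1,x_2,\dots)=\theta_1(x_1)\cdots\theta_l(x_l)\,\Theta_l(x_{l+1},x_{l+2},\dots)
\]
with $|\Theta_l|=1$. If $|\phi|\leq1$ and $\phi$ depends only on $x_1,\dots,x_j$, this gives
\[
\Big|\int\phi\,\Theta\,d\mu\Big|\leq\prod_{j<k\leq l}(1-2\varepsilon_k)\,,\qquad\mu=\prod_k\mu_k\,.
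\]
The right side tends to $0$ as $l\to\infty$. Hence $\Theta=0$, which contradicts unitarity. The last claim of the theorem follows from Theorems \ref{theo:comparison} and \ref{theo:holonomy}.
\end{proof}

We conclude with an example in which $\TT$ is non-trivial already on objects. It is a version of the layer-exchanging twist defect of \cite{BJQ}.

\begin{ex}\label{ex:defect}
Move the toric code qubit at $re^{i\phi}\in\bbZ^2$ to a lattice point nearest to $re^{2i\phi}$, using the same point for opposite qubits. Let $\AAA(s)$ be the algebra of the finitely many qubits which arrive at $s$, and let $\pi_0$ be the ground state representation.

For $a\in\PP$, let $\mathcal W_a$ be the poset of those cones of the original lattice whose qubits are moved into $U_a$ and whose directions lie in $\{e^{i\phi/2}:\phi\in O_a\}$. It is connected by Lemma \ref{lem:nerve}. Moreover, $\mathcal W_a\subseteq\mathcal W_b$ for $a\leq b$, and $\mathcal W_{a+1}=-\mathcal W_a$.

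For $x\in\Gamma$, choose unitaries $u_a$ which localize $H_x$ in some $W_a\in\mathcal W_a$. By Lemma \ref{lem:toricHD} and connectedness, $z^x_{ba}=u_bu_a^\ast$ is a cone cocycle. Its isomorphism class does not depend on the choices.

Take $W\in\mathcal W_b$ disjoint from $-W$. Choose $(a,a')\in D(b)$ and the localizing cones such that $W_a,W_{a'}\subseteq W$ and $W_{a+1},W_{a'+1}\subseteq-W$. For $z^e$ and $z^m$, formula \eqref{eqn:right} reproduces the braiding of the toric code in $W$, so their double braiding is $-1$. For $\TT z^e$ and $z^m$, the transporters and endomorphisms in \eqref{eqn:right} are supported in $-W$ and $W$, respectively, so their double braiding is $1$.

Hence $\TT z^e\not\cong z^e$. By Proposition \ref{prop:local} and Theorem \ref{theo:holonomy}, no sector of this system satisfies approximate Haag duality. So this instance of Theorem \ref{theo:main} cannot be reduced to the dual case by changing the reference representation to another sector.
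\end{ex}

\end{document}
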